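\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\swapnumbers

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{coro}[subsection]{Corollary}
\newtheorem{sublemm}[subsubsection]{Lemma}

\def\KK{\mathbb K}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\FF{\mathbb F}
\def\EE{\mathsf E}
\def\MM{\mathsf M}
\def\Com{\mathsf{Com}}
\def\DD{\mathcal D}
\def\CC{\mathcal C}
\def\SSS{\mathcal S}
\def\mm{\mathfrak m}

\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{RHom}

\title[$E_\infty$-algebras and strictly commutative algebras]{An embedding of E-infinity algebras in strictly commutative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
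Over a field of characteristic zero, the homotopy type of a commutative dg algebra is determined by the underlying associative dg algebra. This fails in positive characteristic, and the problem is to know how much rigidity strict commutativity still provides. We prove that it provides none for the comparison of $E_n$-structures. Over any field, and over $\ZZ$, we construct a functor from $E_\infty$-algebras to ordinary commutative dg algebras such that, for every $1\le n\le\infty$, two $E_\infty$-algebras are equivalent as $E_n$-algebras if and only if their images are. This functor is faithful on homotopy categories, and it preserves and reflects $E_n$-formality. Over a finite field, we also obtain a version for finite dimensional algebras.
\end{abstract}

\maketitle

A commutative dg algebra can be regarded as an associative dg algebra, as an $E_\infty$-algebra, or as an $E_n$-algebra for any intermediate $n$. Each point of view comes with a notion of equivalence. Over a field of characteristic $0$ these notions all agree. This was proved by Saleh for formality \cite{Saleh}, and by Campos, Petersen, Robert-Nicoud and Wierstra in general \cite{CPRW}. The latter authors also showed that the forgetful functor to associative algebras is faithful on homotopy categories \cite{CPRW2}.

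The question of \cite[\S 0.3]{CPRW} makes sense over any ring, and two counterexamples are known in positive characteristic. Flynn-Connolly found commutative dg algebras over $\FF_2$ which are quasi-isomorphic as associative algebras but not as commutative algebras, by a method which extends to odd primes \cite{FC}. Flynn-Connolly, Moreno-Fern\'andez and Muro then found a dg algebra with divided powers over $\FF_2$ which is formal as an associative algebra but not as a commutative algebra \cite[Proposition 4.2]{FMM}.

These examples leave open the general problem, which \cite{FC} sets as its goal, of the relationship between strictly commutative algebras and $E_\infty$-algebras. Among all $E_\infty$-algebras, Steenrod operations make it easy to separate the various notions of equivalence. The basic example is the cochain algebra of a sphere, studied by Heuts and Land \cite{HL}. But the same operations prevent such an algebra from having a commutative model, and the algebras which do have one satisfy an infinite list of coherent vanishing conditions \cite{FC}. One could therefore expect them to be much more rigid than general $E_\infty$-algebras.

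We settle this side of the problem: the classification of commutative dg algebras contains the classification of all $E_\infty$-algebras, at all levels $n$ at once. More precisely, we associate a commutative dg algebra $\Omega X$ to every $E_\infty$-algebra $X$, and we prove for $1\le n\le\infty$ that
$$X\simeq Y \text{ as $E_n$-algebras}\quad\Longleftrightarrow\quad \Omega X\simeq\Omega Y\text{ as $E_n$-algebras.}$$
For $n=\infty$, these conditions hold if and only if $\Omega X$ and $\Omega Y$ are quasi-isomorphic as commutative dg algebras. The functor $\Omega$ is moreover faithful at each level. There is no hypothesis of finiteness or of connectivity, and the equivalences on the right are not required to preserve any extra structure. Thus every example which separates two levels among $E_\infty$-algebras, for objects or for morphisms, gives one among commutative dg algebras. We do not address the other side of the problem, which is to compare $E_\infty$-equivalence with commutative quasi-isomorphism outside the image of $\Omega$.

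The construction consists in tensoring $X$ with the augmentation ideal of $\KK[a_1,a_2,\dots]/(a_i^2)$. The symmetric groups act freely on products of distinct variables, so that the operad $C_*(E\Sigma_\bullet)$ can be replaced by the commutative operad without changing the homology. This use of free actions is not new. It underlies the theorem of Richter and Shipley that $E_\infty$-algebras are modelled by commutative monoids in diagrams of complexes indexed by finite sets and injections \cite{RSh}, and the cochain model of Richter and Sagave \cite{RSa}. There is also an analogy with the divided power forms of Cartan \cite{Cartan} and Miller \cite{Miller}. What we add is a way to forget the diagram structure, and even the grading by the variables. We show that $X$ can be recovered from the bare $E_n$-algebra $\Omega X$, by a Bousfield localization which kills its residue ring.

\vspace{0.3cm}
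Section 1 contains recollections on $E_n$-algebras and an extension property for their localizations. In Section 2, we construct $\Omega$ and prove the main result, Theorem \ref{main}. In Section 3, we treat finite dimensional algebras over a finite field and give examples.

\vspace{0.3cm}
\textbf{Convention.}
The ground ring $\KK$ is a commutative ring whose Jacobson radical is zero, for instance a field or $\ZZ$ (see \ref{remarks} for other rings). Dg-modules are $\ZZ$-graded, with a differential of degree $-1$, and we set $H^j=H_{-j}$. Algebras are unital unless otherwise stated. A commutative dg algebra is an algebra over the operad $\Com$ in dg-modules. The letter $n$ denotes an element of $\{1,2,\dots,\infty\}$, with $\infty-1=\infty$.

\section{Localization of $E_n$-algebras}

We collect the facts from higher algebra that we need, with \cite{HA} as a general reference, and we deduce from them an extension property for morphisms of $E_n$-algebras.

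\subsection{Categories of algebras}\label{algebras}
Let $\DD$ be the derived $\infty$-category of $\KK$. We write $\Alg_n$ for the $\infty$-category of $E_n$-algebras in $\DD$, and $\Map_n$ for its mapping spaces. Limits in $\Alg_n$ are computed in $\DD$. The notation $X\simeq_nY$ means that $X$ and $Y$ are equivalent in $\Alg_n$. For associative dg algebras, $\simeq_1$ is the usual relation of quasi-isomorphism \cite[\S 7.1.4]{HA}.

Let $\EE$ be the Barratt--Eccles operad \cite{BF}. Its component $\EE(j)$ is the normalized chain complex $C_*(E\Sigma_j)$. The augmentation $\EE\to\Com$ is a (non-equivariant) chain homotopy equivalence in each arity. The localization of the category of $\EE$-algebras at the quasi-isomorphisms is $\Alg_\infty$ (cf.\ \cite{Hinich, PS}). A commutative dg algebra is viewed as an $\EE$-algebra through the augmentation. In particular, the homology $H(X)$ of an $E_\infty$-algebra, with zero differential, is again an $E_\infty$-algebra. We say that $X$ is $E_n$-formal if $X\simeq_nH(X)$.

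\subsection{Categories of modules}\label{modules}
Let $\Cat_n$ be the $\infty$-category of $E_{n-1}$-algebras in presentable $\KK$-linear $\infty$-categories. For $n=1$, an object is just such a category with a distinguished object, which we still call its unit. For $A\in\Alg_n$, the category $\Mod_A$ of right $A$-modules is an object of $\Cat_n$, with unit $A$. The functor
$$\Alg_n\longrightarrow\Cat_n,\qquad A\longmapsto\Mod_A,$$
is fully faithful. It has a right adjoint, which sends $\CC$ to the endomorphism algebra $\End(1_\CC)$ of the unit. This follows from \cite[Theorems 4.8.5.11 and 4.8.5.16]{HA} and from Dunn additivity \cite[Theorem 5.1.2.2]{HA}.

\subsection{Quotients}\label{quotients}
For a set $\SSS$ of $A$-modules, let $\langle\SSS\rangle$ be the smallest full stable subcategory of $\Mod_A$ which contains $\SSS$ and is closed under colimits. A module $M$ is called $\SSS$-local if $\RHom_A(N,M)=0$ for all $N\in\SSS$. The quotient $\Mod_A/\langle\SSS\rangle$ is equivalent to the full subcategory of $\SSS$-local modules.

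Since $\Mod_A$ is generated by its unit under colimits and shifts, $\langle\SSS\rangle$ is a two-sided tensor ideal when $n\geq2$. Hence the quotient functor is a morphism of $\Cat_n$. For any $\CC\in\Cat_n$, composition with this morphism identifies $\Map(\Mod_A/\langle\SSS\rangle,\CC)$ with the union of those components of $\Map(\Mod_A,\CC)$ which consist of functors vanishing on $\SSS$ (cf.\ \cite[Propositions 2.2.1.9 and 4.1.7.4]{HA}).

\begin{prop}\label{extension}
Let $f:A\to A'$ and $g:A\to B$ be morphisms of $\Alg_n$, and let $\SSS$ be a set of $A$-modules. Assume that the cofiber of $f$ belongs to $\langle\SSS\rangle$, and that $B$ is $\SSS$-local as an $A$-module. Then the fiber over $g$ of
$$\Map_n(A',B)\longrightarrow\Map_n(A,B)$$
is contractible.
\end{prop}

We first compare the quotients attached to $A$ and to $A'$. Let $f^*=-\otimes_AA'$, let $f_*$ be the restriction functor, and set $\SSS'=f^*\SSS$.

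\begin{sublemm}\label{samequotient}
The morphism $\Mod_A/\langle\SSS\rangle\to\Mod_{A'}/\langle\SSS'\rangle$ induced by $f^*$ is an equivalence.
\end{sublemm}

\begin{proof}
Both $f^*$ and $f_*$ preserve colimits. Consider the modules $M$ such that the cofiber of $M\to f_*f^*M$ is in $\langle\SSS\rangle$. They form a stable subcategory which is closed under colimits and contains $A$, so every module has this property. Taking $M\in\SSS$, we see that $f_*$ sends $\langle\SSS'\rangle$ into $\langle\SSS\rangle$. Thus $(f^*,f_*)$ descends to an adjunction between the quotients, whose unit is an equivalence.

It remains to check that the induced right adjoint is conservative. Let $M'$ be an $A'$-module with $f_*M'\in\langle\SSS\rangle$. It is the realization of its bar resolution, whose terms $(f^*f_*)^{q+1}M'$ all lie in $\langle\SSS'\rangle$. Hence $M'\in\langle\SSS'\rangle$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{extension}]
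Set $\CC=\Mod_B/\langle g^*\SSS\rangle$. By adjunction, the $B$-module $B$ is $g^*\SSS$-local. Hence $B\to\End(1_\CC)$ is an equivalence. By \ref{modules}, the fiber in question is then the fiber of
$$\Map(\Mod_{A'},\CC)\longrightarrow\Map(\Mod_A,\CC)$$
over the functor induced by $g^*$. This functor vanishes on $\SSS$. A functor defined on $\Mod_{A'}$ vanishes on $\SSS'$ exactly when its composite with $f^*$ vanishes on $\SSS$. By \ref{quotients}, our space is therefore a fiber of
$$\Map(\Mod_{A'}/\langle\SSS'\rangle,\CC)\longrightarrow\Map(\Mod_A/\langle\SSS\rangle,\CC),$$
and this map is an equivalence by Lemma \ref{samequotient}.
\end{proof}

\section{The commutative model of an $E_\infty$-algebra}

We define a functor $\Phi$ on $E_n$-algebras, and we show that it sends every $E_\infty$-algebra to an algebra with a strictly commutative model. Then we use Proposition \ref{extension} to recover $X$ from $\Phi X$.

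\subsection{The squarefree envelope}\label{envelope}
Fix even integers $d_1,d_2,\ldots\geq0$. One can take them all equal to $0$ until Section 3. Consider the commutative dg algebras with zero differential
$$P_r=\KK[a_1,\dots,a_r]/(a_1^2,\dots,a_r^2),\qquad |a_i|=d_i,\qquad P=\bigcup_rP_r.$$
Let $\mm_r$ be the augmentation ideal of $P_r$. The monomials $a_S=\prod_{i\in S}a_i$, where $S$ ranges over the finite sets of positive integers, form a basis of $P$. We write $[r]=\{1,\dots,r\}$.

For $X\in\Alg_n$, we set
$$\widehat X=\lim_r\,(X\otimes P_r),\qquad \Phi_rX=\KK\times_X(X\otimes P_r),\qquad\Phi X=\lim_r\Phi_rX=\KK\times_X\widehat X.$$
The transition maps send the last variable to $0$. The pullbacks are taken along the unit of $X$ and the augmentation of $P_r$. These are functors from $\Alg_n$ to itself, and they commute with the forgetful functors. We have natural morphisms
$$X\xrightarrow{\ i\ }\widehat X\xrightarrow{\ q\ }X,\qquad j:\Phi X\to\widehat X,\qquad\epsilon:\Phi X\to\KK,\qquad P\to\Phi\KK\to\Phi X,$$
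and $qi$ is the identity. In homology,
$$H(\widehat X)=\prod_SH(X)a_S,\qquad H(\Phi X)=\KK\oplus J_X,\qquad J_X=\prod_{S\neq\emptyset}H(X)a_S.$$
Products are formed degreewise, and the multiplication is that of formal series. The ideal $J_X$ is the kernel of $\epsilon_*$, and $j_*$ maps it isomorphically onto the kernel of $q_*$.

If $X$ is an $\EE$-algebra, then the maps in our pullbacks and towers which are induced by $a_i\mapsto0$ are surjective. So $\Phi_rX$ and $\Phi X$ are represented by the strict limits
$$\KK\oplus(X\otimes\mm_r)\qquad\text{and}\qquad\KK\oplus\prod_{S\ne\emptyset}Xa_S.$$
In particular, we have $H(\Phi X)=\Phi(H(X))$ as $E_\infty$-algebras, and the same holds for $\Phi_r$.

\subsection{Bar resolutions in squarefree degrees}\label{bar}
Let $\bar\EE$ and $\overline{\Com}$ be the suboperads obtained by removing the arity $0$. For an algebra over one of them, adjoining a unit gives an algebra over $\EE$ or over $\Com$. If $\MM$ is one of these two suboperads and $W$ is a dg-module, we write
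$$\MM\circ W=\bigoplus_{s\geq1}(\MM(s)\otimes W^{\otimes s})_{\Sigma_s}.$$

Let $V$ be an $\bar\EE$-algebra. We denote by $B(\MM,V)$ the normalized total complex of the simplicial $\MM$-algebra
$$[k]\longmapsto\MM\circ\bar\EE^{\circ k}\circ V.$$
It is an $\MM$-algebra through the shuffle map. This is the two-sided bar construction of \cite{KM}. It amounts to resolving $\bar\EE$ by a quasi-free bimodule and pushing the resolution forward along $\bar\EE\to\MM$, as one does to compute the Gamma-homology of algebras over an operad \cite[\S 2]{Hoffbeck}. There are natural morphisms of $\bar\EE$-algebras
\begin{equation}\label{zigzag}
V\longleftarrow B(\bar\EE,V)\longrightarrow B(\overline{\Com},V).
\end{equation}
The first one is a chain homotopy equivalence, thanks to the extra degeneracy. The second one is in general not a quasi-isomorphism.

Suppose now that $V$ carries an additional grading by $\NN^r$. We call a multidegree squarefree if all its entries are at most $1$, and we identify it then with a subset of $[r]$. In an $\NN^r$-graded algebra $W$, the components which are not squarefree span a dg ideal. We denote the quotient by $W^{\mathrm{sf}}$.

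\begin{sublemm}\label{free}
Let $W$ be an $\NN^r$-graded dg-module whose component of multidegree $0$ vanishes. The map $\bar\EE\circ W\to\overline{\Com}\circ W$ is a quasi-isomorphism in every squarefree multidegree.
\end{sublemm}

\begin{proof}
In multidegree $S$, the tensor power $W^{\otimes s}$ is the sum of the $W_{S_1}\otimes\cdots\otimes W_{S_s}$ over the ordered partitions of $S$ into non-empty subsets. The group $\Sigma_s$ permutes these partitions freely. Each orbit contains a unique partition with $\min S_1<\dots<\min S_s$. Hence
$$(\MM\circ W)_S\cong\bigoplus\MM(s)\otimes W_{S_1}\otimes\cdots\otimes W_{S_s},$$
where the sum is restricted to these partitions. The isomorphism is natural in $\MM$. We conclude because $\EE(s)\to\KK$ is a chain homotopy equivalence.
\end{proof}

For an $\EE$-algebra $X$, the $\bar\EE$-algebra $X\otimes\mm_r$ is $\NN^r$-graded, and it is concentrated in non-zero squarefree multidegrees. We define
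$$\Omega_rX=\KK\oplus B(\overline{\Com},X\otimes\mm_r)^{\mathrm{sf}},\qquad\Omega X=\lim_r\Omega_rX.$$
The map $\Omega_{r+1}X\to\Omega_rX$ is the projection which kills the multidegrees containing $r+1$.

\begin{prop}\label{strict}
The functors $\Omega_r$ and $\Omega$, from $\EE$-algebras to commutative dg algebras, preserve quasi-isomorphisms. There are natural chains of quasi-isomorphisms of $\EE$-algebras between $\Omega_rX$ and $\Phi_rX$, and between $\Omega X$ and $\Phi X$.
\end{prop}

\begin{proof}
Take $V=X\otimes\mm_r$ in \eqref{zigzag}. Lemma \ref{free}, applied to $W=\bar\EE^{\circ k}\circ V$, shows that the second map is a quasi-isomorphism in each squarefree multidegree and each simplicial degree $k$. By the skeletal filtration, the same holds for the total complexes. As $V=V^{\mathrm{sf}}$, we obtain quasi-isomorphisms
$$X\otimes\mm_r\longleftarrow B(\bar\EE,X\otimes\mm_r)^{\mathrm{sf}}\longrightarrow B(\overline{\Com},X\otimes\mm_r)^{\mathrm{sf}}.$$
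Adjoining units gives the chain for $\Omega_r$.

The component of multidegree $S$ of this chain does not depend on $r$, as long as $S\subset[r]$. The limit over $r$ is therefore the product of these components, and a product of quasi-isomorphisms is a quasi-isomorphism. This gives the chain for $\Omega$. The first assertion follows, since $\Phi_r$ and $\Phi$ visibly preserve quasi-isomorphisms.
\end{proof}

The elements of odd degree of $\Omega_rX$ and of $\Omega X$ have square zero, even in characteristic $2$. Indeed, write such an element as $u=\sum_Su_S$. Each $u_S^2$ vanishes for reasons of multidegree, and the other terms of $u^2$ cancel in pairs.

\subsection{Localization of the envelope}\label{recover}
Let $X$ be an $E_\infty$-algebra. Consider the $\Phi X$-modules $N$ whose homology is isomorphic, as a graded $H(\Phi X)$-module, to $\KK=H(\Phi X)/J_X$. We choose a set $\SSS_X$ of representatives of their equivalence classes. The first lemma shows that $\SSS_X$ only depends on the associative algebra underlying $\Phi X$.

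\begin{sublemm}\label{augmentation}
The map $\epsilon_*$ is the only morphism of graded $\KK$-algebras from $H(\Phi X)$ to $\KK$.
\end{sublemm}

\begin{proof}
Such a morphism $\eta$ vanishes in non-zero degrees. Let $u\in J_X$ have degree $0$. The power $u^s$ only involves monomials $a_S$ with at least $s$ factors. Hence $1-\lambda u$ is invertible for each $\lambda\in\KK$, with inverse $\sum_s\lambda^su^s$. So $1-\lambda\eta(u)$ is a unit for all $\lambda$. This means that $\eta(u)$ is in the Jacobson radical of $\KK$, which is zero.
\end{proof}

\begin{sublemm}\label{cofiber}
The cofiber of $j:\Phi X\to\widehat X$ belongs to $\langle\SSS_X\rangle$.
\end{sublemm}

\begin{proof}
The pullback square which defines $\Phi X$ is a pushout square of $\Phi X$-modules. The cofiber of $j$ is thus the cofiber of the unit $\KK\to X$, on which $\Phi X$ acts through $\epsilon$. The functor $\epsilon_*:\DD\to\Mod_{\Phi X}$ preserves colimits, and it sends the generator $\KK$ to a module of $\SSS_X$, up to equivalence. So it takes its values in $\langle\SSS_X\rangle$.
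\end{proof}

The next lemma is the step which requires infinitely many variables.

\begin{sublemm}\label{depth}
For any $E_\infty$-algebra $Y$, we have $\RHom_P(\KK,\widehat Y)=0$.
\end{sublemm}

\begin{proof}
The algebra $P$ is free over $P_r$, and $\KK$ is the filtered colimit of the $P$-modules $\KK\otimes_{P_r}P$. Therefore
$$\RHom_P(\KK,\widehat Y)=\lim_r\RHom_{P_r}(\KK,\widehat Y).$$
As a $P_r$-module, $\widehat Y$ is $W_r\otimes P_r$, where $W_r=\prod_{S\cap[r]=\emptyset}Ya_S$. The coefficient of $a_1\cdots a_r$ defines a perfect pairing on $P_r$. Hence $W_r\otimes P_r$ is coinduced along $\KK\to P_r$. It follows that the canonical map $\RHom_{P_r}(\KK,\widehat Y)\to\widehat Y$ is identified with the inclusion of
$$W_r\,a_1\cdots a_r=\prod_{S\supset[r]}Ya_S.$$
The homology of our tower is thus the tower of the $\prod_{S\supset[r]}H(Y)a_S$, with the inclusions as transition maps. This is a product, indexed by the finite sets $S$, of towers which are eventually zero. Both $\lim$ and $\lim^1$ vanish on it.
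\end{proof}

\begin{sublemm}\label{local}
Let $M$ be a $\Phi X$-module such that $\RHom_P(\KK,M)=0$. Then $M$ is $\SSS_X$-local.
\end{sublemm}

\begin{proof}
Set $A=\Phi X$, which is an $E_\infty$-algebra over $P$, and let $N\in\SSS_X$. The algebra $P$ is connective and the homology of $N$ is concentrated in degree $0$. So the $P$-module $N$ is determined by its homology, and it is equivalent to $\KK$.

The bar resolution of $N$ relative to $P$ expresses $\RHom_A(N,M)$ as the totalization of a cosimplicial object with terms
$$\RHom_P(N\otimes_PA^{\otimes_Pk},M)=\RHom_P\bigl(A^{\otimes_Pk},\RHom_P(N,M)\bigr).$$
All these terms are zero.
\end{proof}

We can now prove the main result.

\begin{theo}\label{main}
Let $X$ and $Y$ be $E_\infty$-algebras, and let $1\le n\le\infty$.
\begin{enumerate}
\item We have $X\simeq_nY$ if and only if $\Omega X\simeq_n\Omega Y$.
\item We have $X\simeq_\infty Y$ if and only if $\Omega X$ and $\Omega Y$ are quasi-isomorphic as commutative dg algebras.
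\item The algebra $X$ is $E_n$-formal if and only if $\Omega X$ is $E_n$-formal.
\item The map $\Map_n(X,Y)\to\Map_n(\Omega X,\Omega Y)$ induced by $\Phi$ is injective on components, and on all homotopy groups at all base points. In particular, $\Omega$ is a faithful functor from the homotopy category of $E_\infty$-algebras to that of commutative dg algebras.
\end{enumerate}
\end{theo}

\begin{proof}
By Proposition \ref{strict}, we may replace $\Omega$ by $\Phi$ in all statements about $E_n$-algebras.

(1) Since $\Phi$ is a functor on $\Alg_n$, the condition is necessary. Conversely, let $\phi:\Phi X\to\Phi Y$ be an equivalence of $E_n$-algebras. Lemma \ref{augmentation} gives $\phi_*J_X=J_Y$. So restriction along $\phi$ matches $\SSS_Y$ with $\SSS_X$. By Lemmas \ref{depth} and \ref{local}, the $\Phi Y$-module $\widehat Y$ is $\SSS_Y$-local. Viewed as a $\Phi X$-module through $j\phi$, it is therefore $\SSS_X$-local.

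By Lemma \ref{cofiber} and Proposition \ref{extension}, there is a morphism of $E_n$-algebras $\psi:\widehat X\to\widehat Y$ with $\psi j\simeq j\phi$. In the same way, $\phi^{-1}$ extends to $\psi':\widehat Y\to\widehat X$. The composite $\psi'\psi$ and the identity of $\widehat X$ are two extensions of $j:\Phi X\to\widehat X$ along itself. They are homotopic by Proposition \ref{extension}. The same applies to $\psi\psi'$, so $\psi$ is an equivalence.

Now $\psi_*$ maps $j_*J_X$ onto $j_*J_Y$, and these ideals are the kernels of the surjections $q_*$. Hence $\psi_*$ induces an isomorphism $H(X)\to H(Y)$ on the quotients. Since $i_*$ is a section of $q_*$, this isomorphism is the map induced by the morphism of $E_n$-algebras
$$X\xrightarrow{\ i\ }\widehat X\xrightarrow{\ \psi\ }\widehat Y\xrightarrow{\ q\ }Y.$$
Thus $X\simeq_nY$.

(2) If $X\simeq_\infty Y$, then $X$ and $Y$ are joined by a chain of quasi-isomorphisms of $\EE$-algebras. The functor $\Omega$ turns it into a chain of quasi-isomorphisms of commutative dg algebras. The converse follows from (1).

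(3) Apply (1) to $Y=H(X)$, and use the identity $H(\Phi X)=\Phi(H(X))$.

(4) Let $U\subset\Map_n(\Phi X,\widehat Y)$ be the union of the components of the morphisms which make $\widehat Y$ an $\SSS_X$-local module. Let $U'$ be its preimage in $\Map_n(\widehat X,\widehat Y)$. By Lemma \ref{cofiber} and Proposition \ref{extension}, the restriction $U'\to U$ is an equivalence.

For $f\in\Map_n(X,Y)$, the morphism $j\circ\Phi f\simeq\widehat f\circ j$ is compatible with the maps from $P$. It lies in $U$ by Lemmas \ref{depth} and \ref{local}, and so $\widehat f$ lies in $U'$. Let $U''\subset\Map_n(\Phi X,\Phi Y)$ be the preimage of $U$, which is again a union of components. The composite
$$\Map_n(X,Y)\xrightarrow{\ \Phi\ }U''\longrightarrow U\simeq U'\xrightarrow{\ \psi\mapsto q\psi i\ }\Map_n(X,Y)$$
is $f\mapsto q\widehat fi$. It is homotopic to the identity, by naturality of $i$ and $q$. This proves the injectivity.

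Finally, the composite of $\Omega$ with the forgetful functor to $E_\infty$-algebras is $\Phi$. We have just seen that it is faithful on homotopy categories, hence so is $\Omega$.
\end{proof}

\subsection{Remarks}\label{remarks}
The hypothesis on the Jacobson radical was used only in Lemma \ref{augmentation}, to obtain $\phi_*J_X=J_Y$. The theorem therefore holds over every commutative ring, if the equivalences involving $\Omega X$ and $\Omega Y$ are taken to be equivalences of augmented algebras.

The augmentation ideal of $\Omega X$ has natural divided powers, compatible with the differential. For $u=\sum_Su_S$ of even degree, $\gamma_s(u)$ is the sum of the products $u_{S_1}\cdots u_{S_s}$ over the unordered families of $s$ pairwise disjoint sets. To check the axioms, write the augmentation ideal of $\Omega_rX$ as a quotient of $(\overline{\Com}\circ W)^{\mathrm{sf}}$, formed over $\ZZ$, where $W$ is a multigraded complex of free abelian groups. This ring is torsion-free by the formula in the proof of Lemma \ref{free}. In it we have $\gamma_s(u)=u^s/s!$, so the axioms hold there, and they pass to the quotient and to the limit over $r$. Theorem \ref{main} thus remains valid for dg algebras with divided powers, which is the setting of \cite{FMM}.

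\section{Finite dimensional algebras and examples}

The algebra $\Omega X$ is large. We show here that, over a finite field, a given pair of algebras with finite dimensional homology is already separated by finitely many variables.

\subsection{A finiteness property}
We call an $E_n$-algebra $A$ connected if $H_0(A)=\KK$ and if its homology vanishes in negative degrees. Such an algebra has Postnikov truncations $\tau_{\le t}A$ in $\Alg_n$, and it is their limit. It also has an essentially unique augmentation, whose fiber we denote by $\bar A$.

\begin{sublemm}\label{finite}
Let $\KK$ be a finite field. Let $A$ and $B$ be connected $E_n$-algebras whose homology is finite dimensional in each degree. If $\tau_{\le t}A\simeq_n\tau_{\le t}B$ for all $t$, then $A\simeq_nB$.
\end{sublemm}

\begin{proof}
We first check that $\pi_0\Map_n(A,\tau_{\le t}B)$ is finite. By uniqueness of augmentations, this mapping space is the space of maps of non-unital algebras $\bar A\to\tau_{\le t}\bar B$. The free non-unital $E_n$-algebra monad is
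$$F(W)=\bigoplus_{s\geq1}\bigl(C_*(E_n(s))\otimes W^{\otimes s}\bigr)_{h\Sigma_s}.$$
It preserves the class of complexes whose homology is concentrated in positive degrees and finite dimensional in each degree. The monadic resolution of $\bar A$ presents our mapping space as the totalization of the spaces $\Map_\DD(F^k\bar A,\tau_{\le t}\bar B)$. Each of them has finitely many components and finite homotopy groups, which vanish above degree $t$. The totalization thus agrees with a finite partial totalization, and it has finitely many components.

Let $T_t$ be the set of homotopy classes of morphisms $A\to\tau_{\le t}B$ which induce isomorphisms in homology up to degree $t$. These sets form a tower of finite non-empty sets, so their limit is not empty. An element of the limit lifts to a morphism $A\to\lim_t\tau_{\le t}B=B$, and this morphism is an equivalence.
\end{proof}

\begin{theo}\label{finitedim}
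Let $\KK$ be a finite field, and let $X$ and $Y$ be $E_\infty$-algebras whose total homology is finite dimensional. There are finite dimensional connected commutative dg algebras $A$ and $B$ such that, for all $1\le n\le\infty$,
$$A\simeq_nB\quad\Longleftrightarrow\quad X\simeq_nY.$$
If $Y=H(X)$, we can take $B=H(A)$.
\end{theo}

\begin{proof}
Choose $c\geq0$ such that the homology of $X$ and of $Y$ vanishes in degrees less than $-c$, and take $d_i=2(c+i)$ in \ref{envelope}. Then $\Phi X$ is connected, with finite dimensional homology in each degree. Moreover $\Phi X\to\Phi_rX$ is an isomorphism on homology in degrees at most $r$. The same is true for $Y$.

If $X\simeq_\infty Y$, let $r=1$. Otherwise, let $n_0\le\infty$ be the least value for which $X\not\simeq_{n_0}Y$. By Theorem \ref{main}, we have $\Phi X\not\simeq_{n_0}\Phi Y$. Lemma \ref{finite} then gives an $r$ such that the truncations of these algebras at $r$ are not $E_{n_0}$-equivalent. So $\Phi_rX\not\simeq_{n_0}\Phi_rY$. In both cases, since $\Phi_r$ preserves $E_n$-equivalences, we have for all $n$
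$$\Omega_rX\simeq_n\Omega_rY\quad\Longleftrightarrow\quad X\simeq_nY.$$

It remains to shrink $\Omega_rX$, whose homology is connected and finite dimensional. Adjoin free generators, degree by degree, first to reach the homology classes and then to kill the extra ones. A generator of degree $e$ does not affect the homology below degree $e-1$. We obtain a quasi-isomorphism $Q\to\Omega_rX$, where $Q$ is a commutative dg algebra with finitely many generators in each positive degree and none in the other degrees. Let $t$ bound the degrees of its homology. The elements of degree greater than $t$, together with the boundaries of degree $t$, form an acyclic dg ideal of $Q$. We take for $A$ the quotient, and we define $B$ in the same way. If $Y=H(X)$, then $\Phi_rY=H(\Phi_rX)=H(A)$ is itself a suitable choice for $B$.
\end{proof}

\subsection{Examples}
In the first three examples, $\KK$ is a field of characteristic $p$. We use the Steenrod operation $P^0$, which is $Sq^0$ for $p=2$. On a class of cohomological degree $m>0$, it is defined by a chain of degree $m(p-1)$ in $\EE(p)$ \cite{May}. It therefore vanishes in a commutative dg algebra. It is the top operation of Cohen for $E_{m+1}$-algebras, so it is preserved by $E_{m+1}$-morphisms \cite[Part III]{CLM}. It fixes the fundamental class of $C^*(S^m;\KK)$.

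\begin{enumerate}
\item \emph{Consecutive levels.} The algebra $C^*(S^m;\KK)$ is $E_m$-formal \cite{HL}, and the operation $P^0$ shows that it is not $E_{m+1}$-formal. By Theorem \ref{main}, the same holds for the commutative dg algebra $\Omega C^*(S^m;\KK)$. When $\KK$ is finite, Theorem \ref{finitedim} gives a finite dimensional example. For $m=1$, we get an associatively formal algebra whose lack of formality is visible on its $E_2$-structure.

\item \emph{All finite levels.} There are two commutative dg algebras which are $E_n$-equivalent for every finite $n$, but not $E_\infty$-equivalent. To see this, set
$$G=\bigotimes_{l\geq1}H^*(S^l),\qquad G_m=C^*(S^m)\otimes\bigotimes_{l\neq m}H^*(S^l),$$
and let $X=\prod_{m\geq1}G_m$ and $Y=G\times X$. We have $G_m\simeq_nG$ for $m\geq n$. Hence, for finite $n$, both $X$ and $Y$ are $E_n$-equivalent to $G_1\times\dots\times G_{n-1}\times G^{\NN}$.

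The idempotent $e\in H^0(Y)$ of the factor $G$ satisfies $P^0(eu)=0$ for all $u$ of positive cohomological degree. No non-zero idempotent of $H^0(X)=\prod_m\KK$ has this property. Indeed, one of its coordinates, say the $m$-th, equals $1$, and we can take for $u$ the fundamental class of $S^m$ in the factor $G_m$. So $X\not\simeq_\infty Y$, and $\Omega X$, $\Omega Y$ are the required algebras.

\item \emph{Morphisms.} For each finite $n$, there are two morphisms of commutative dg algebras which are homotopic as $E_n$-morphisms, but not as $E_\infty$-morphisms. Thus the faithfulness theorem of \cite{CPRW2} cannot be repaired by remembering an $E_n$-structure.

Take $X=\KK[\ZZ]$ and the trivial square-zero extension $Y=\KK\oplus\KK[m]$, with $m>0$. Morphisms $X\to Y$ correspond to $n$-fold, or infinite, loop maps from $\ZZ$ to the space of units $\KK^\times\times K(\KK,m)$ of $Y$. Hence
\begin{align*}
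\pi_0\Map_n(X,Y)&=\KK^\times\times H^{n+m}(K(\ZZ,n);\KK),\\
\pi_0\Map_\infty(X,Y)&=\KK^\times\times H^m(H\ZZ;\KK).
\end{align*}
Let $2s>n$ and $m=2s(p-1)$. The operation $P^s$ (that is $Sq^{2s}$ for $p=2$) gives a non-zero class in $H^m(H\ZZ;\KK)$. It vanishes on the fundamental class of $K(\ZZ,n)$. We represent the classes $(1,P^s)$ and $(1,0)$ by morphisms of $\EE$-algebras defined on a cofibrant model of $X$. Their images under $\Omega$ have the stated property, by Theorem \ref{main}(4).

\item \emph{Spaces.} Let $\KK=\ZZ$. Mandell proved that the $E_\infty$-algebra of integral cochains determines a nilpotent space of finite type up to weak equivalence, and that the cochain functor is faithful on the homotopy category of these spaces \cite{Mandell}. By Theorem \ref{main}, both properties pass to the functor $K\mapsto\Omega C^*(K;\ZZ)$, whose values are commutative dg rings. This does not contradict the non-existence of commutative integral cochains, since the cohomology of this ring is $\ZZ\oplus\prod_{S\neq\emptyset}H^*(K;\ZZ)a_S$.
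\end{enumerate}

\end{document}
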